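\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\Z{\mathbb{Z}} \def\Q{\mathbb{Q}} \def\C{\mathbb{C}} \def\F{\mathbb{F}}
\def\CK{\mathcal{K}} \def\CB{\mathcal{B}} \def\CO{\mathcal{O}} \def\CL{\mathcal{L}}
\def\fM{\mathfrak{M}} \def\fP{\mathfrak{P}} \def\fQ{\mathfrak{Q}}
\def\fp{\mathfrak{p}} \def\fq{\mathfrak{q}} \def\fo{\mathfrak{o}}
\def\fv{\mathfrak{v}} \def\fl{\mathfrak{l}}
\def\Ker{{\rm Ker}} \def\GL{{\rm GL}} \def\Nrd{{\rm Nrd}} \def\trace{{\rm Trace}}
\def\rEnd{\widetilde{\rm End}} \def\rK{\widetilde{K}} \def\hch{\widehat{\rm ch}}
\title{Non-commutative Characteristic Polynomials\\ and Bogomolov Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
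\begin{document}
\maketitle

\begin{abstract}
Over a commutative ring, endomorphisms are classified up to extensions by their characteristic polynomials. Sheiham showed that the non-commutative substitute $[1-x\alpha]\in K_1(A[[x]])$ can lose information. His ring $A$ is infinitely presented, and is designed so that the Cohn localization $\Sigma^{-1}A[x]$ does not embed in $A[[x]]$.

We compute exactly what is lost when $A$ is $\Z G$ or $(\Z/p^n)G$, for every finite group $G$. The kernel of the characteristic polynomial is a direct sum of infinitely many copies of a finite group built from Bogomolov multipliers of centralizers in $G$. It is zero when $|G|<64$ and infinite for some groups of order $64$, although for all these rings the Cohn localization does embed in the power series ring.
\end{abstract}

\section{Introduction}

A complex square matrix $\alpha$ can be made triangular, and the polynomial $\det(1-x\alpha)$ then records the non-zero diagonal entries. To express this fact over an arbitrary ring $A$ one uses the reduced endomorphism class group $\rEnd_0(A)$. This abelian group has
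\begin{itemize}
\item a generator $[P,\alpha]$ for each endomorphism $\alpha$ of a finitely generated projective $A$-module $P$,
\item a relation $[P',\alpha']=[P,\alpha]+[P'',\alpha'']$ whenever $(P',\alpha')$ is an extension of $(P'',\alpha'')$ by $(P,\alpha)$, and
\item the relations $[P,0]=0$.
\end{itemize}
The generalized characteristic polynomial is the homomorphism
\[
\hch_x:\rEnd_0(A)\to K_1(A[[x]]);\qquad [P,\alpha]\mapsto[1-x\alpha],
\]
and our subject is its kernel
\[
\CK(A)=\Ker(\hch_x).
\]

By a theorem of Almkvist~\cite{Alm74}, $\CK(A)=0$ for commutative $A$. Sheiham~\cite{She01} proved that $\CK(S)\neq0$ for
\[
S=\Z\langle f,s,g\mid fs^ig\ (i\geq0)\rangle .
\]
His argument uses the infinitely many relations in an essential way. They prevent the map $\gamma:\Sigma^{-1}S[x]\to S[[x]]$ from being injective, where $\Sigma^{-1}$ denotes Cohn localization at the matrices which are invertible at $x=0$. Sheiham later described the source and target of $\hch_x$ in terms of units~\cite{She03}, and Dotto, Krause, Nikolaus and Patchkoria~\cite{DKNP22} identified a completion of $\rEnd_0(A)$ with a group of non-commutative Witt vectors. We know of no earlier computation of a non-zero group $\CK(A)$.

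The rings which occur in topology are integral group rings, and we determine $\CK(\Z G)$ for all finite $G$. For a finite group $H$, let $B_0(H)$ be the quotient of $H_2(H;\Z)$ by the images of the groups $H_2(H';\Z)$ with $H'\subset H$ abelian. It is dual to the Bogomolov multiplier~\cite{Bog88}. For a prime $p$ put
\[
\CB_p(G)=\bigoplus_{[g]}B_0(C_G(g))\otimes\Z_p ,
\]
where $[g]$ runs over the conjugacy classes of elements of order prime to $p$. This is a finite $p$-group, and is zero unless $p$ divides $|G|$. Write $M^{(\infty)}$ for the direct sum of countably infinitely many copies of $M$. Our main result is:

\begin{theorem}\label{Main}
For every finite group $G$, reduction modulo primes induces an isomorphism $\CK(\Z G)\cong\bigoplus_{p\mid|G|}\CK(\F_pG)$, and
\[
\CK(\Z G)\ \cong\ \bigoplus_{p\mid|G|}\CB_p(G)^{(\infty)}.
\]
\end{theorem}

The second isomorphism comes from the corresponding computation for finite coefficient rings:

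\begin{proposition}\label{Finite}
For every finite group $G$, prime $p$ and $n\geq1$,
\[
\CK\big((\Z/p^n)G\big)\ \cong\ \CB_p(G)^{(\infty)}.
\]
\end{proposition}

Thus the characteristic polynomial classifies endomorphisms over $\Z G$ up to extensions if and only if all the $\CB_p(G)$ vanish. It is known that $B_0$ is zero for $p$-groups of order at most $p^4$ or of order $32$, and is non-zero for certain groups of order $64$ and of order $p^5$, for each odd $p$ (see~\cite{Bog88,CHKK10,HKK13}). Moreover $B_0(H)\otimes\Z_p$ is a quotient of $B_0$ of a Sylow $p$-subgroup. Hence $64$ is the least order of a group with $\CK(\Z G)\neq0$, and $\hch_x$ has infinite kernel for some \emph{finite} ring of each prime characteristic. For all these rings $\gamma$ is injective, so the cause is different from the one in~\cite{She01}. It is that the equation $y-y^p=r$, with $r(0)=0$, is always soluble in $\F_p[[x]]$ but need not have a rational solution when $r$ is rational.

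A lemma needed along the way also gives finitely presented examples in which the kernel is far from being a torsion group:

\begin{proposition}\label{Large}
{\rm a)} For the Weyl algebra $A=\Q\langle s,t\mid st-ts-1\rangle$ the map $\hch_x$ is zero, while $\rEnd_0(A)$ has infinite rank.

\noindent{\rm b)} There is a finitely presented torsion-free group $\Gamma$ such that $\CK(\Z\Gamma)$ has infinite rank.
\end{proposition}

Proposition~\ref{Finite} rests on the computation of $SK_1$ of $p$-adic group rings by Oliver~\cite{Oli88}, as extended to larger coefficient rings by Chinburg, Pappas and Taylor~\cite{CPT15}. Its closest precedent is work of Witte~\cite{Wit13}, who used that computation to compare $K_1$ of the $p$-adically completed polynomial ring over $\Z_pG$ with $K_1$ of the power series ring. The idea that $SK_1$ obstructs injectivity on passing to power series is already there. Garc\'ia-Rodr\'iguez, Jaikin-Zapirain and Jezernik~\cite{GJJ15} found $B_0(G)$ in $K_1(\F_qG)$ for $p$-groups $G$.

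Most of the new work lies in the passage from $p$-adic to integral coefficients. The analogous local-global statement for $SK_1(\Z G)$ is false, even for abelian groups, the error being the group $Cl_1(\Z G)$ of~\cite{Oli88}. We prove that no such term arises for $\CK(\Z G)$.

Section~\ref{section:K} collects the $K$-theory we need and proves proposition~\ref{Large}. Proposition~\ref{Finite} is proved in section~\ref{section:finite}. Section~\ref{section:orders} concerns maximal orders, and theorem~\ref{Main} is deduced in section~\ref{section:integral}. An approximation lemma, used three times, is in the appendix.

\section{Algebraic $K$-theory}\label{section:K}

\subsection{Definitions}
Put
\[
R=(1+x\Z[x])^{-1}\Z[x],\qquad \CO_p=\varprojlim R/p^nR .
\]
The ring $R/p=\F_p[x]_{(x)}$ embeds in $\F_p[[x]]$. It follows that $\CO_p\subset\Z_p[[x]]$ and that
\begin{equation}\label{pure}
\Z_p[[x]]/\CO_p\ \text{ is torsion-free.}
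\end{equation}

Suppose $A$ is finitely generated as an abelian group and write $A_R=A\otimes R$. Since $x$ lies in the Jacobson radical of $R$, it lies in that of $A_R$. Every matrix in $\Sigma$ is therefore invertible over $A_R$, and as $1+x\Z[x]\subset\Sigma$ we have $\Sigma^{-1}A[x]=A_R$. Krull's intersection theorem shows that $\gamma:A_R\to A[[x]]$ is injective.

Let $B$ be a ring $A_R$ as above, or a ring $A\otimes_{\Z_p}\CO_p$ with $A$ a $\Z_p$-order, or any power series ring $A[[x]]$. In each case $B\to B/xB=A$ is split and $x$ lies in the radical of $B$. Put $\rK_i(B)=\Ker(K_i(B)\to K_i(A))$, and let $C(B)$ be the group generated by the elements
\[
c(a,b)=(1+ab)(1+ba)^{-1}\qquad(a\in B,\ b\in xB).
\]
The inverse of such an element has the same form. We use two known isomorphisms:
\begin{align}
\rEnd_0(A)&\cong\rK_1(A_R);\qquad [P,\alpha]\mapsto[1-x\alpha],\label{Ranicki}\\
\rK_1(B)&\cong(1+xB)/C(B).\label{Sheiham}
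\end{align}
The first is due to Ranicki~\cite[Ch.~10]{Ran98} and will be treated as an identification. The second is due to Sheiham~\cite[Theorem B and Proposition 3.4]{She03}. The generators $c(a,b)$ can be lifted from $B/N$ to $B$, so~(\ref{Sheiham}) implies:

\begin{lemma}\label{lift}
For each integer $N\geq1$ the map $\rK_1(B)\to\rK_1(B/N)$ is onto, and every class in its kernel has a representative in $1+NxB$.\qed
\end{lemma}

\subsection{Rings of Formal Power Series}
Let $\overline A=A/[A,A]$, where $[A,A]$ is the additive span of the elements $[a,b]=ab-ba$. As in~\cite[\S2.3]{She01} there is a homomorphism
\[
T:\rK_1(A[[x]])\to\overline A[[x]];\qquad T[u]=-\trace\Big(x\frac{du}{dx}u^{-1}\Big),
\]
and $T[1-x\alpha]=\sum_{i\geq1}\trace(\alpha^i)x^i$.

\begin{lemma}\label{traces}
Suppose $A$ is generated as a ring by its centre and finitely many elements $g_1,\dots,g_r$, and $\overline A$ is torsion-free. Then $T$ is injective.
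\end{lemma}
\begin{proof}
The identity $[ab,c]=[a,bc]+[b,ca]$ gives $[A,A]=\sum_i[g_i,A]$. If $u=1+ax^n+\cdots$ then $T[u]=-n\overline ax^n+\cdots$, so $T[u]=0$ forces $a\in\sum_i[g_i,A]$. Apply lemma~\ref{approx} with $J_n=x^nA[[x]]$ for $n\geq1$ and $H=\{u\mid T[u]=0\}$.
\end{proof}

Let $G$ be finite and $A=\Z G$ or $\Z_pG$, so that $\overline A$ is free on the conjugacy classes. For $u\in1+xA[[x]]$ define
\[
\CL(u)=\overline{\log u}\in(\Q\otimes\overline A)[[x]].
\]
We regard $\CL(u)$ as a vector of power series, with one component for each conjugacy class. If $\rho$ is a representation with character $\psi$ then
\begin{equation}\label{logdet}
\psi(\CL(u))=\log\det\rho(u).
\end{equation}
Hence $\CL$ defines a homomorphism on $\rK_1(A[[x]])$. Since $T=-x\frac{d}{dx}\CL$, lemma~\ref{traces} yields
\begin{equation}\label{criterion}
[u]=0\in K_1(A[[x]])\iff\CL(u)=0\iff\Nrd(u)=1,
\end{equation}
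where $\Nrd$ is the reduced norm, taken in every simple factor of $\Q\otimes A$.

\subsection{Proof of Proposition~\ref{Large}}
\begin{proof}[Proof of {\rm\ref{Large}a)}]
The map $[s,-]$ differentiates with respect to $t$, so it is onto and $\overline A=0$. By lemma~\ref{traces}, $\hch_x=0$. Let $D$ be the division ring of fractions of $A$. By the Jordan--H\"older theorem, $\rEnd_0(D)$ is free on the simple objects with non-zero endomorphism. The objects $(D,\lambda)$ with $\lambda\in\Q\setminus0$ are simple and pairwise non-isomorphic, so the classes $[A,\lambda]$ are linearly independent.
\end{proof}

\begin{proof}[Proof of {\rm\ref{Large}b)}]
The group of maps $z\mapsto az+b$, with $a,b\in\Q$ and $a>0$, is countable, recursively presented and torsion-free. Every such group embeds in a finitely presented torsion-free group $\Gamma$, by the torsion-preserving form of Higman's theorem~\cite{Chi14}. Let $g\in\Gamma$ be the translation $z\mapsto z+1$, whose positive powers are all conjugate, and put $\alpha_m=m(g-g^2)$ for $m\geq1$. All positive powers of $\alpha_m$ vanish in $\overline{\Z\Gamma}$, so $[\Z\Gamma,\alpha_m]\in\CK(\Z\Gamma)$ by lemma~\ref{traces}.

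Brown~\cite{Bro86} attaches a measure of mass $n$ on $\C$ to each $n\times n$ matrix over the von Neumann algebra of $\Gamma$. The measure is invariant under conjugation, additive on block triangular matrices, and equal to the trace of the spectral measure when the matrix is normal. Its restriction to $\C\setminus0$ thus defines a homomorphism on $\rEnd_0(\Z\Gamma)$, by the matrix presentation of that group in~\cite[\S2.1]{She01}. For $\alpha_m$ we obtain the image of Haar measure on the unit circle under $z\mapsto m(z-z^2)$. The largest modulus of a point in its support is $2m$, so these measures are linearly independent.
\end{proof}

\section{Finite Rings}\label{section:finite}
In this section we fix $G$ and $p$ and write $\CO=\CO_p$.

\subsection{Definitions}
For an integral domain $U$ of characteristic zero, $SK_1(UG)$ is the subgroup of $K_1(UG)$ on which $\det\rho$ is trivial for all representations $\rho$ over an algebraic closure of the fraction field. Setting $x=0$ gives a splitting
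\[
SK_1(\CO G)=SK_1(\Z_pG)\oplus S_p(G),\qquad S_p(G)=\{[u]\in\rK_1(\CO G)\mid\CL(u)=0\}.
\]
Let $G_r$ be the set of elements of order prime to $p$, with $G$ acting by conjugation. Let $\overline H_2(G;U[G_r])$ be the quotient of $H_2(G;U[G_r])$ by the images of $H_2(H;U[H_r])$ for all abelian $H\subset G$.

\begin{theorem}[{Chinburg, Pappas and Taylor~\cite[Theorem 1.7]{CPT15}}]\label{CPT}
Let $U$ be a $p$-adically complete normal Noetherian domain of characteristic zero and finite Krull dimension, in which $pU$ is prime. Let $F$ be a $\Z_p$-algebra endomorphism of $U$ lifting Frobenius, with $U/(1-F)U$ torsion-free. Suppose $SK_1(U\otimes_{\Z_p}W)$ is trivial whenever $W$ is the valuation ring of a finite unramified extension of $\Q_p$. Then $SK_1(UG)$ is isomorphic to the group of coinvariants $\overline H_2(G;U[G_r])_\Psi$, where $\Psi(ag)=F(a)g^p$.
\end{theorem}

The theorem applies to $\Z_p$, and also to $\CO$ with $F(x)=x^p$. Indeed $\CO$ is the $p$-adic completion of $\Z[x]_{(p,x)}$, so it is regular local of dimension two, $\CO/p$ is a domain and $\CO\otimes_{\Z_p}W$ is semilocal. If $(1-F)a\in p\CO$ then $a$ reduces to an element of $\F_p$, so $a\in\Z+p\CO$ and $(1-F)a\in p(1-F)\CO$. Thus $\CO/(1-F)\CO$ is torsion-free.

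\subsection{Proof of Proposition~\ref{Finite}}
The proposition is the combination of two statements:
\begin{itemize}
\item[\ref{Finite}a)] $S_p(G)\cong\CB_p(G)^{(\infty)}$.
\item[\ref{Finite}b)] Reduction modulo $p^n$ is an isomorphism $S_p(G)\to\CK((\Z/p^n)G)$.
\end{itemize}

\begin{proof}[Proof of {\rm\ref{Finite}a)}]
By Shapiro's lemma $M=\overline H_2(G;\Z_p[G_r])$ is isomorphic to $\CB_p(G)$. The permutation $g\mapsto g^p$ of $G_r$ induces an automorphism $\phi$ of $M$. By flatness $\overline H_2(G;\CO[G_r])=\CO\otimes M$, with $\Psi=F\otimes\phi$. Since $\CO=\Z_p\oplus x\CO$, theorem~\ref{CPT} gives
\[
M_\phi\oplus S_p(G)\cong M_\phi\oplus(x\CO\otimes M)_\Psi .
\]
An abelian group of finite exponent is a direct sum of primary cyclic groups with well-defined multiplicities, so we may cancel the finite summand $M_\phi$.

Now $V=x\CO/px\CO$ is the space of rational functions over $\F_p$ which vanish at $0$. Let $V_j$ consist of those whose poles on the projective line all have order at most $j$, so that $V_0=0$. The map $F$ raises to the $p$th power, and embeds $V_j/V_{j-1}$ in $V_{pj}/V_{pj-1}$. In the graded space $\bigoplus_{j\geq1}V_j/V_{j-1}$ choose a homogeneous basis of a graded complement to the image of $F$. This basis is countable, and it is infinite because of the functions $x^j$ with $p\nmid j$. Lift it to elements $e_1,e_2,\ldots$ of $x\CO$.

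The elements $F^le_i$ ($l\geq0$) give a basis of the graded space, hence of $V$, and hence of the $\Z/p^m$-module $x\CO/p^mx\CO$ for every $m$. Therefore $x\CO\otimes M=\bigoplus_{i,l}F^le_i\otimes M$. Taking coinvariants identifies the summand $(i,l)$ with the summand $(i,l+1)$ by the isomorphism $\phi$, and leaves one copy of $M$ for each $i$.
\end{proof}

\begin{proof}[Proof of {\rm\ref{Finite}b)}]
By~(\ref{criterion}) the image of $S_p(G)$ lies in $\CK((\Z/p^n)G)$. For $y\in x\Z_pG[[x]]$ the logarithmic series gives
\begin{equation}\label{leading}
\begin{aligned}
\CL(1+p^ny)&\equiv p^n\overline y\pmod{p^{n+1}}&&\text{if }p^n>2,\\
\CL(1+2y)&\equiv2(1+\Phi)\overline y\pmod 4&&\text{if }p=2.
\end{aligned}
\end{equation}
Here $\Phi(a(x)[g])=a(x^2)[g^2]$, and we have used $\overline{y^2}\equiv\Phi\overline y\pmod2$.

\smallskip\noindent\emph{Injectivity.}
(For $p^n>2$ this is also a case of~\cite[Theorem 1.5]{CPT15}.) By lemma~\ref{lift} it suffices to show that $H=\{u\in1+px\CO G\mid\CL(u)=0\}$ lies in $C(\CO G)$. Suppose $1+p^my\in H$ with $m\geq1$ and $y\in x\CO G$. Then $\overline y\equiv0\pmod p$ by~(\ref{leading}); when $p^m=2$ this holds because $\Phi$ strictly increases the order of vanishing at $x=0$. Thus $y\in\sum_{g\in G}[g,x\CO G]+px\CO G$, and lemma~\ref{approx} applies with $J_m=p^mx\CO G$.

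\smallskip\noindent\emph{Surjectivity.}
Lift a class in $\CK((\Z/p^n)G)$ to $u\in1+x\CO G$. By lemma~\ref{lift} we have $[u]=[1+p^ny]$ in $K_1(\Z_pG[[x]])$ for some $y\in x\Z_pG[[x]]$. Let $\fv$ be obtained from $\Z_p$ by adjoining the $|G|$th roots of unity, and put $\CO'=\fv\otimes_{\Z_p}\CO$. For a representation $\rho$ over $\fv$ with character $\psi$,
\begin{equation}\label{detcong}
\det\rho(u)=\det(1+p^n\rho(y))\equiv1+p^n\psi(y)\pmod{p^{2n}}.
\end{equation}
The left side lies in $\CO'$, hence in $1+p^n\CO'$ by~(\ref{pure}). Its logarithm therefore converges $p$-adically in $\CO'$. By~(\ref{logdet}) and the orthogonality relations, $|G|\CL(u)$ has components in $\CO'$. But $\CL(u)=\CL(1+p^ny)$ has components in $p^nx\Z_p[[x]]$, so by~(\ref{pure}) they lie in $p^nx\CO$.

If $p^n>2$, choose $z\in p^nx\CO G$ with $\overline z=\CL(u)$. Then $\exp(-z)\in1+p^nx\CO G$, and $[u\exp(-z)]\in S_p(G)$ is the required preimage.

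Suppose $p^n=2$. Let $\eta$ be the vector obtained by reducing the components of $\overline y$ to $Q=\F_2[[x]]/\F_2[x]_{(x)}$. By~(\ref{leading}) we have $\eta=\Phi\eta=\Phi^2\eta=\cdots$, so $\eta$ is supported on classes of elements of odd order. By~(\ref{detcong}), $\psi(\eta)=0$ in $\kappa\otimes Q$ for every $\psi$, where $\kappa$ is the residue field of $\fv$. The reductions of the characters span the $\kappa$-valued class functions on $G_r$ (Brauer; see~\cite[\S\S16.1, 18.2]{Ser77}), so $\eta=0$. Choose $y_0\in x\CO G$ with $\overline y_0\equiv\overline y\pmod2$ and replace $u$ by $u(1+2y_0)^{-1}$. By~(\ref{leading}) the components of $\CL(u)$ now lie in $4x\CO$, and we finish with the exponential as before.
\end{proof}

\section{Maximal Orders}\label{section:orders}

\subsection{Definitions}
Let $D$ be a central simple algebra over a number field $k$ with ring of integers $\fo$, and let $\fM$ be a maximal order in $D$. We recall the following from Reiner~\cite{Rei75}. The ring $\fM$ is hereditary and its left ideals of finite index are locally principal. Over each maximal ideal $\fp$ of $\fo$ lies a unique maximal two-sided ideal $\fP$. The completion $\fM_\fp$ is a matrix ring $M_s(\Delta)$, where
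\begin{equation}\label{Delta}
\Delta=\bigoplus_{i=0}^{d-1}W\pi^i,\qquad\pi w=\sigma(w)\pi,\qquad\pi^d=\varpi .
\end{equation}
Here $d=d_\fp$ is the local index, $\varpi$ is a uniformizer of $\fo_\fp$, the ring $W$ is unramified of degree $d$ over $\fo_\fp$, and $\sigma$ generates its Galois group. The completion of $\fP$ is generated by $\pi$, and $\fM/\fP=M_s(\kappa)$ where $\kappa$ is the residue field of $W$. We call $\fp$ and $\fP$ \emph{ramified} if $d_\fp>1$; otherwise $\fP=\fp\fM$.

\subsection{Reduced Norms}
\begin{lemma}\label{local}
For every prime $p$ the map $\rK_1(\fM\otimes\CO_p)\to\rK_1((\fM\otimes\Z_p)[[x]])$ is injective.
\end{lemma}
\begin{proof}
By Morita invariance we may replace $\fM\otimes\Z_p$ by a ring $\Delta$ as in~(\ref{Delta}). Put $B=\Delta\otimes_{\Z_p}\CO_p$ and $J_n=x\pi^nB$. If $u\in1+xB$ is trivial in $K_1(\Delta[[x]])$ then it maps to $1$ in the commutative ring $\kappa[[x]]$, and so belongs to
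\[
H=\{u\in1+J_1\mid\Nrd(u)=1\}.
\]
We apply lemma~\ref{approx} with $g_1=\zeta$ and $g_2=\pi$, where $\zeta\in W$ lifts a generator of $\kappa^\times$. Suppose $1+y\in H$ and $y\equiv w\pi^n\pmod{J_{n+1}}$, with $w\in W\otimes x\CO_p$.

If $d\nmid n$ then $\zeta-\sigma^n\zeta$ is a unit and $w\pi^n=[\zeta,(\zeta-\sigma^n\zeta)^{-1}w\pi^n]$.

If $n=de$ then $\Nrd(1+y)\equiv1+\varpi^e\sum_{i=0}^{d-1}\sigma^iw\pmod{\varpi^{e+1}}$, so the trace of $w$ vanishes modulo $\varpi$. The additive form of Hilbert's theorem~90 for $\kappa$, tensored with $x\F_p[x]_{(x)}$, gives $v\in W\otimes x\CO_p$ with $w\equiv\sigma v-v\pmod\varpi$. Then $y\equiv[\pi,v\pi^{n-1}]\pmod{J_{n+1}}$.

Hence $H\subset C(B)$.
\end{proof}

\begin{lemma}\label{global}
Suppose $\xi\in\rEnd_0(\fM)=\rK_1(\fM_R)$ has reduced norm $1$ and vanishes in $\rEnd_0(\fM/\fP)$ for every ramified $\fP$. Then $\xi=0$.
\end{lemma}
\begin{proof}
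An endomorphism $\alpha$ of any finitely generated $\fM$-module $M$ lifts to a projective resolution of length one. By the resolution theorem it has a class $[M,\alpha]\in\rEnd_0(\fM)$, additive in exact sequences. In particular, restriction of scalars defines maps
\[
\iota_\fP:\rEnd_0(\fM/\fP)\to\rEnd_0(\fM),
\]
and the sum $Y$ of their images contains the class of every finite $(M,\alpha)$.

\smallskip\noindent i) \emph{$\xi$ lies in $Y$.}
Intersecting a lattice $M$ with a composition series of the $D[t]$-module $\Q\otimes M$, where $t$ acts by $\alpha$, shows that $\rEnd_0(\fM)$ is generated by $t$-stable lattices in simple finite-dimensional $D[t]$-modules. Two such lattices in one module are commensurable, so they have the same class modulo $Y$. There is one simple module for each monic irreducible $h\in k[t]$, since $D\otimes_kk[t]/(h)$ is a simple algebra. On it $\Nrd(1-xt)$ is a positive power of $x^{\deg h}h(1/x)$. For $h\neq t$ these polynomials are multiplicatively independent, while $h=t$ contributes the zero class. Since $\Nrd$ is trivial on $Y$, its kernel is exactly $Y$.

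\smallskip\noindent ii) \emph{If $\fP$ is unramified then $\iota_\fP=0$.}
The source is generated by reductions of endomorphisms $\alpha$ of free modules $\fM^m$. Such a generator is sent to $[\fM^m,\alpha]-[\fp\fM^m,\alpha]$. This is the image of $[\fo,1]-[\fp,1]$ under
\[
\rEnd_0(\fo)\to\rEnd_0(\fM);\qquad[P,\beta]\mapsto[P\otimes_\fo\fM^m,\beta\otimes\alpha],
\]
and $[\fo,1]=[\fp,1]$ by Almkvist's theorem.

\smallskip\noindent iii) \emph{If $V$ is a simple $\fM$-module and $\beta\in M_m(\fo)$ then $[V^m,\beta]=0$.}
Write $V=\fM/\fl$. By weak approximation there is $g\in D^\times$ with $\fl_\fp=\fM_\fp g$ for every ramified $\fp$. In the Grothendieck group of finitely generated modules, $[V]=[\fM]-[\fl g^{-1}]$ is then a combination of simple modules at unramified primes. By ii), the additive map $[M]\mapsto[M^m,\beta]$ kills each of these.

\smallskip
By i) and ii) we can write $\xi=\sum\iota_\fP(\eta_\fP)$, summed over ramified $\fP$. Reduction $r_\fP:\rEnd_0(\fM)\to\rEnd_0(\fM/\fP)$ is given on $[M,\alpha]$ by the difference of ${\rm Tor}_0(\fM/\fP,M)$ and ${\rm Tor}_1(\fM/\fP,M)$. Thus $r_\fP\iota_\fQ=0$ for $\fQ\neq\fP$, and
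\[
r_\fP\iota_\fP[M,\alpha]=[M,\alpha]-[\fP/\fP^2\otimes_{\fM}M,1\otimes\alpha].
\]
Identify $\rEnd_0(\fM/\fP)=\rEnd_0(\kappa)$ with the multiplicative group $1+x\kappa[x]_{(x)}$. By~(\ref{Delta}), tensoring with $\fP/\fP^2$ acts on coefficients by a generator of the Galois group of $\kappa$ over $\fo/\fp$. The hypothesis $r_\fP\xi=0$ therefore says that $\eta_\fP$ is a rational function over $\fo/\fp$. Taking companion matrices of its numerator and denominator, and lifting them to $\fo$, we express $\iota_\fP(\eta_\fP)$ as a difference of two classes of the kind in iii). Hence $\xi=0$.
\end{proof}

\subsection{Congruence Subgroups}
For a ring $B$ and an integer $n\geq1$, let $E(nB)\subset\GL(B)$ be generated by the elementary matrices $e_{ij}(a)$ with $a\in nB$. Let $E(B,n)$ be its normal closure, and $K_1(B,n)$ the usual relative group $\GL(B,nB)/E(B,n)$. Then
\begin{equation}\label{square}
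E(B,n^2)\subset E(nB)\subset E(B,n).
\end{equation}
To see the well-known first inclusion, let $g\in\GL_m(B)$ and $i,j\leq m<l$. The matrix $e_{ij}(n^2a)$ is the group commutator of $e_{il}(na)$ and $e_{lj}(n)$, and the conjugates of these two matrices by $g$ lie in $E(nB)$.

\begin{definition}
Let $\Lambda$ be an order in $D$. We call $D$ \emph{good} if each $n\geq1$ has a positive multiple $N$ with the following property: every matrix $u\equiv1\pmod{Nx\Lambda_R}$ with $\Nrd(u)=1$ has trivial class in $K_1(\Lambda_R,n)$.
\end{definition}

By~(\ref{square}) we obtain the same notion if we ask that $u\in E(n\Lambda_R)$. In that form the condition is independent of $\Lambda$, because any two orders are commensurable. By Morita invariance, if $D$ is good then so is $M_s(D)$.

\begin{lemma}\label{quaternion}
If $D$ has index at most $2$ then $D$ is good.
\end{lemma}
\begin{proof}
We may assume $D$ is a division algebra. By row reduction and the relative Whitehead lemma it suffices to treat $1\times1$ matrices $u$. If $D=k$ then $u=\Nrd(u)=1$.

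Otherwise take $\Lambda=\fo[i]\oplus\fo[i]j$, where $i^2=a$ and $j^2=b$ are non-zero elements of $\fo$ and $ij=-ji$. Choose $N\in2abn\fo$, and let $*$ denote quaternion conjugation. Since $uu^*=1$, the element $w=(1+u)/2\in1+abnx\Lambda_R$ satisfies $uw^*=w$. We can factor
\[
w=\lambda(1+y_1)(1+y_2),\qquad w^*=\lambda(1-y_2)(1-y_1)
\]
with $\lambda\in1+abnx\fo_R$, $y_1\in abnx\fo_R\,i$ and $y_2\in abnx\fo_R[i]\,j$. Each $y\in\{y_1,y_2\}$ anticommutes with some $h\in\{i,j\}$. Then $z=h^{-1}y$ lies in $nx\Lambda_R$, and $hz=y$, $zh=-y$. The identity
\[
\begin{pmatrix}1&-h\\0&1\end{pmatrix}
\begin{pmatrix}1+hz&0\\z&1\end{pmatrix}
\begin{pmatrix}1&h\\0&1\end{pmatrix}
=\begin{pmatrix}1&0\\z&1+zh\end{pmatrix}
\]
shows that $[1+y]=[1-y]$ in $K_1(\Lambda_R,n)$. Hence $[w]=[w^*]$ and $[u]=0$.
\end{proof}

\begin{lemma}\label{good}
Every simple factor $D$ of $\Q G$ is good.
\end{lemma}
\begin{proof}
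We use a theorem of Witt (see~\cite[Ch.~4, 5]{Yam74}): if $\fp$ lies over $p$, then $d_\fp$ divides $p-1$ for odd $p$, and $d_\fp\leq2$ for $p=2$. Put $e_\fp=d_\fp$ in the first case and $e_\fp=1$ in the second. In both cases $e_\fp$ is prime to $p$.

Let $n$ be given; we may assume that every ramified $\fp$ divides $n$. By weak approximation and Krasner's lemma there is a finite extension $k'/k$ in which, for each $\fp\mid n$, every prime over $\fp$ has local degree $e_\fp$. All local indices of $D\otimes_kk'$ are then at most $2$, so its index is at most $2$. Let $\fo'$ be the ring of integers of $k'$ and $\fM'=\fM\otimes_\fo\fo'$. Choose $N$ for $n$ and $\fM'$ by lemma~\ref{quaternion}. We show that the same $N$ serves for $\fM$.

For $\Lambda=\fM$ or $\fM'$ there is an exact sequence
\[
\rK_2(\Lambda_R)\to\rK_2(\Lambda_R/N)\xrightarrow{\partial}\rK_1(\Lambda_R,N)\to\rK_1(\Lambda_R),
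\]
which maps to the corresponding sequence for $n$. Tildes again denote kernels of $x\mapsto0$, and the third group consists of the classes of matrices congruent to $1$ modulo $Nx$. Call $y\in\rK_2(\Lambda_R/N)$ \emph{liftable} if its reduction modulo $n$ comes from $\rK_2(\Lambda_R)$, or equivalently if $\partial y$ dies in $K_1(\Lambda_R,n)$. The liftable elements form a subgroup. For $\fM'$ every $y$ is liftable, because $\Nrd(\partial y)=1$.

If $u\equiv1\pmod{Nx\fM_R}$ and $\Nrd(u)=1$, then $[u]$ is in the image of $\partial$ by lemma~\ref{global}. It therefore suffices to prove that every $y\in\rK_2(\fM_R/N)$ is liftable. Since $\fM/N=\prod_\fp\fM_\fp/N$, we may assume that $y$ belongs to a single factor, and that $\fp\mid n$.

\smallskip\noindent i) \emph{$e_\fp y$ is liftable.}
The ring $\fM'$ is finitely generated and projective over $\fM$, so there are transfer maps on $K_2$. They commute with reduction modulo $N$, $n$ and $x$, and hence preserve liftability. Choose $\fq$ over $\fp$, and let $y'\in\rK_2(\fM'_R/N)$ be the image of $y$ in the factor belonging to $\fq$, with the other components zero. As $\fo'_\fq$ is free of rank $e_\fp$ over $\fo_\fp$, the transfer of $y'$ is $e_\fp y$.

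\smallskip\noindent ii) \emph{$p^my$ is liftable for some $m$.}
Consider the image of $y$ in
\[
\rK_2((\fM/\fP)_R)\cong\rK_2(\kappa_R).
\]
Since $x$ lies in the radical of the commutative ring $\kappa_R$, this group is generated by Dennis--Stein symbols $\langle a,b\rangle$ with $a\in\kappa_R$ and $b\in x\kappa_R$ \cite[III.5.11.1]{Wei13}. Let $\varepsilon\in M_s(\kappa)$ be an idempotent of rank one and $\zeta$ a generator of $\kappa^\times$. Choose $\theta\in\fM$ which reduces to $\zeta\varepsilon$ modulo $\fP$ and to zero in the factors of $\fM/N$ away from $\fp$. Then $a\varepsilon$ and $b\varepsilon$ have lifts $a'\in\theta\Z[\theta]_R$ and $b'\in x\theta\Z[\theta]_R$. These commute, and the symbol $\langle a',b'\rangle\in\rK_2(\fM_R)$ maps to $\langle a,b\rangle$ and vanishes in the other factors.

After subtracting a liftable element we may thus assume that $y$ dies modulo $\fP$. The relative $K$-groups of a nilpotent ideal, in a ring in which $p$ is nilpotent, are $p$-primary torsion groups~\cite[Theorem A]{GH11}. So $y$ is now killed by a power of $p$.

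\smallskip
Since $e_\fp$ is prime to $p$, i) and ii) show that $y$ is liftable.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{section:integral}
Let $\fM$ now be a maximal order in $\Q G$ containing $\Z G$. It is a product of maximal orders in the simple factors, and $|G|\fM\subset\Z G$ \cite[Theorem 41.1]{Rei75}. By~(\ref{Ranicki}) and~(\ref{criterion}),
\[
\CK(\Z G)=\{\xi\in\rK_1(RG)\mid\Nrd(\xi)=1\}.
\]
In view of proposition~\ref{Finite}, two statements about the reduction map $\CK(\Z G)\to\bigoplus_{p\mid|G|}\CK(\F_pG)$ remain:
\begin{itemize}
\item[\ref{Main}a)] It is injective.
\item[\ref{Main}b)] It is surjective.
\end{itemize}

\begin{proof}[Proof of {\rm\ref{Main}a)}]
Let $\xi$ be in the kernel. Its image in $S_p(G)$ is zero for every $p$: by \ref{Finite}b) if $p$ divides $|G|$, and by \ref{Finite}a) otherwise. Hence $\xi$ vanishes in $\rK_1(RG/N)$ for every $N\geq1$. By lemma~\ref{lift} it has a representative $u\in1+NxRG\subset1+Nx\fM_R$, and $\Nrd(u)=1$. Applying lemma~\ref{good} to each simple factor and using~(\ref{square}), we find that for suitable $N$
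\[
u\in E(|G|\fM_R)\subset E(RG).
\]
Thus $\xi=0$.
\end{proof}

\begin{proof}[Proof of {\rm\ref{Main}b)}]
Suppose a class in $\CK(\F_pG)$ is given for each $p$ dividing $|G|$. By \ref{Finite}b) it is the reduction of some $u_p\in1+x\CO_pG$ with $\CL(u_p)=0$. By~(\ref{criterion}) and lemma~\ref{local}, $u_p$ is trivial in $\rK_1(\fM\otimes\CO_p)$. So~(\ref{Sheiham}) gives
\[
u_p=\prod_{j=1}^mc(a_{pj},b_{pj}),\qquad a_{pj}\in\fM\otimes\CO_p,\quad b_{pj}\in\fM\otimes x\CO_p ,
\]
where we insert trivial factors to make $m$ independent of $p$. By the Chinese remainder theorem there are $a_j\in\fM_R$ and $b_j\in x\fM_R$ congruent to $a_{pj}$ and $b_{pj}$ modulo $|G|^2\fM\otimes\CO_p$ for all these $p$. Put
\[
v=\prod_{j=1}^mc(a_j,b_j)\in1+x\fM_R .
\]
Then $\Nrd(v)=1$ and
\begin{equation}\label{close}
v-u_p\in|G|^2\fM\otimes\CO_p\subset p\,\CO_pG .
\end{equation}
The group $\fM_R/RG=(\fM/\Z G)\otimes R$ is killed by $|G|$, so it is the direct sum of the groups $(\fM\otimes\CO_p)/\CO_pG$ with $p$ dividing $|G|$. By~(\ref{close}), $v$ vanishes in each of them, and so $v\in1+xRG$. Its class lies in $\CK(\Z G)$ and, again by~(\ref{close}), has the prescribed reductions.
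\end{proof}

\appendix
\section{Successive Approximation}
The group $C(B)$ is defined without taking a closure, so limiting arguments must keep the number of factors $c(a,b)$ bounded. The method below is familiar for $p$-adic group rings; compare~\cite[\S2.1]{CPT15}.

Let $B$ be one of the rings in~(\ref{Sheiham}). Let $xB=J_0\supseteq J_1\supseteq\cdots$ be ideals with $J_1J_n+J_nJ_1\subset J_{n+1}$ and $J_0\cong\varprojlim J_0/J_n$. Given $g_1,\dots,g_r\in B$, put
\[
V_{i,n}=\{b\in J_{n-1}\mid g_ib,\ bg_i\in J_n\}\supseteq J_n\qquad(n\geq1).
\]

\begin{lemma}\label{approx}
Let $H$ be a subgroup of $1+J_1$ containing $C(B)\cap(1+J_1)$. Suppose that whenever $n\geq1$, $y\in J_n$ and $1+y\in H$, there exist $b_i\in V_{i,n}$ with $y\equiv\sum_i[g_i,b_i]\pmod{J_{n+1}}$. Then $H\subset C(B)$.
\end{lemma}
\begin{proof}
For $a=(a_1,\dots,a_r)\in J_0^r$ put $P(a)=c(g_1,a_1)\cdots c(g_r,a_r)$. If each $a_i\in V_{i,1}$ then $P(a)\in H$. If also $b_i\in V_{i,n}$ then, since $J_1J_n+J_nJ_1\subset J_{n+1}$,
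\[
P(a+b)\equiv P(a)\Big(1+\sum_i[g_i,b_i]\Big)\pmod{J_{n+1}}.
\]
Let $u\in H$ and suppose $u\equiv P(a)\pmod{J_n}$ with $a_i\in V_{i,1}$, as is the case for $n=1$ and $a=0$. The hypothesis, applied to $1+y=P(a)^{-1}u$, provides $b$ with $u\equiv P(a+b)\pmod{J_{n+1}}$. The correction made at the $n$th step lies in $J_{n-1}^r$, so the successive tuples converge to some $a\in J_0^r$, and $u=P(a)\in C(B)$.
\end{proof}

\end{document}
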